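\documentclass[11pt,letterpaper,oneside]{amsart}
\usepackage[body={6in,9in}]{geometry}
\usepackage{amssymb,amsmath,hyperref}
\DeclareFontFamily{U}{wncy}{}
\DeclareFontShape{U}{wncy}{m}{n}{<->wncyr10}{}
\DeclareSymbolFont{mcy}{U}{wncy}{m}{n}
\DeclareMathSymbol{\Sha}{\mathord}{mcy}{"58}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\lin}{\mathrm{lin}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\sA}{\mathcal A}
\newcommand{\sE}{\mathcal E}
\newcommand{\sF}{\mathcal F}
\newcommand{\sG}{\mathcal G}
\newcommand{\sI}{\mathcal I}
\newcommand{\sL}{\mathcal L}
\newcommand{\sN}{\mathcal N}
\newcommand{\sO}{\mathcal O}
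\newcommand{\sV}{\mathcal V}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fP}{\mathfrak P}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\title[Tate-Shafarevich groups and $\sqrt3$-level structure]{Three-torsion in Tate-Shafarevich groups for every genus two curve with full $\sqrt3$-level structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $J$ be the Jacobian of a genus 2 curve over $\Q$ with full $\sqrt3$-level structure, and let $A$ and $B$ be its quotients by the two marked subgroups of order 3. Bruin, Flynn and Shnidman showed that, for $100\%$ of these curves, $\Sha(A_d)[3]\neq0$ for a positive proportion of quadratic twists. We prove this for every curve in the family, and for each of $J$, $A$ and $B$. For $100\%$ of the curves, we show that $\Sha(A_d)[3]$ is large for a proportion of twists arbitrarily close to 1. The first result also holds for every elliptic curve over $\Q$ with a 3-isogeny.
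\end{abstract}

\maketitle

\section{Introduction}
In a quadratic twist family, the Tate-Shafarevich group is expected to contain an element of any given order with positive probability. We prove this for elements of order 3 throughout the two-parameter family of abelian surfaces constructed by Bruin, Flynn and Shnidman \cite{BFS}.

\subsection{Results}
To each point $(a:b:c)\in(\PP^2\setminus\Delta)(\Q)$, where $\Delta$ is an explicit discriminant locus, \cite{BFS} attaches a genus 2 curve $C_{a,b,c}$. Its Jacobian $J$ has real multiplication by $\Z[\sqrt3]$, and $J[\sqrt3]\simeq\Z/3\Z\times\mu_3$. Write $\phi\colon J\to A$ and $\psi\colon J\to B$ for the quotients by $\Z/3\Z$ and by $\mu_3$.

For an abelian variety $Y/\Q$ and a squarefree integer $d$, let $Y_d$ be the quadratic twist. As in \cite{BFS}, \emph{Conjecture $(Y,3,r)$} is the assertion that the $d$ with $\dim_{\FF_3}\Sha(Y_d)[3]\ge r$ have positive lower density. The case $r=1$ is the order 3 case of a conjecture of Bhargava, Klagsbrun, Lemke Oliver and Shnidman \cite[Conj.~1.1]{BKLS2}. The main theorem on Tate-Shafarevich groups in \cite{BFS} states that, for fixed $r$, Conjectures $(A,3,r)$ and $(B,3,r)$ hold for $100\%$ of points $(a:b:c)$. Its proof needs bad primes of two prescribed kinds, so it leaves exceptions even for $r=1$. It does not treat the Jacobian.

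Our first result removes the exceptions for $r\le2$.

\begin{thm}\label{main}
For every $(a:b:c)\in(\PP^2\setminus\Delta)(\Q)$ and every $Y\in\{J,A,B\}$,
\[\liminf_{N\to\infty}\frac{\#\{d\text{ squarefree},\ |d|\le N\colon \#\Sha(Y_d)[3]\ge9\}}{N}>0.\]
\end{thm}

This is a special case of a more precise statement. Take $a,b,c$ to be coprime integers. The discriminant factors of $C_{a,b,c}$ are $a,b,c,a-c$, two quadrics $q_3,q_4$, and two quartics $t_3,t_4$. Among the primes $p>3$ dividing exactly one of these, let $N_\lin$, $N_q$ and $N_t$ count those dividing $abc$, $q_3q_4$ and $t_3t_4$, respectively.

\begin{thm}\label{precise}
Put $m(A)=N_\lin+N_t$, $m(B)=N_q+N_t$ and $m(J)=\max(N_\lin,N_q)$. For every $(a:b:c)\in(\PP^2\setminus\Delta)(\Q)$ and $Y\in\{J,A,B\}$, Conjecture $(Y,3,r)$ holds with $r=2\lfloor m(Y)/2\rfloor+2$.
\end{thm}

The criteria of \cite[\S6]{BFS} give $r=2\min(N_\lin,N_t)$ for $A$ and $r=2\min(N_q,N_t)$ for $B$. Theorem \ref{precise} exceeds these at every point of the family. For a typical point, we also raise the positive proportion of twists to a proportion close to 1.

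\begin{thm}\label{typical}
Fix $r\ge0$ and $\varepsilon>0$. For $100\%$ of points $(a:b:c)$, ordered by height $H$, Conjecture $(J,3,r)$ holds, and the $d$ satisfying
\[\dim_{\FF_3}\Sha(A_d)[3]\ge(\tfrac32-\varepsilon)\log\log H,\qquad \dim_{\FF_3}\Sha(B_d)[3]\ge(\tfrac12-\varepsilon)\log\log H\]
have lower density at least $1-\varepsilon$ among squarefree integers.
\end{thm}

For elliptic curves, \cite{BKLS2} proves the order 3 conjecture for many curves with additional level structure, and Shiga \cite{Shiga} constructs twists with non-trivial $\Sha[\ell]$ by visibility. Our argument needs only one isogeny.

\begin{thm}\label{elliptic}
Every elliptic curve $Y/\Q$ with a rational $3$-isogeny satisfies Conjecture $(Y,3,1)$.
\end{thm}

One would like Conjecture $(Y,3,r)$ for every point and every $r$. We do not prove this. We do identify what it requires.

\begin{prop}\label{equiv}
Fix any $(a:b:c)\in(\PP^2\setminus\Delta)(\Q)$ and $Y\in\{J,A,B\}$. Then Conjecture $(Y,3,r)$ holds for all $r$ if and only if, for all $r$, the imaginary quadratic fields whose class group has $3$-rank at least $r$ have positive lower density.
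\end{prop}

The Cohen-Lenstra heuristics predict the second condition. To our knowledge, it is open even whether these 3-ranks are unbounded.

\subsection{Methods and outline}
In \cite{BKLS2,BFS}, Tamagawa ratios force one isogeny Selmer group to be large, and a second descent bounds the rank. For a general member of the family, both steps have to be replaced.

The average size of a 3-isogeny Selmer group is strictly greater than the size forced by Tamagawa ratios \cite{BKLS1}. This excess could in principle come from a sparse set of twists. Section \ref{S:class} rules that out, by counting pairs of ideal classes of order 3. Such pairs were counted with the loss of a power of the discriminant by Heath-Brown \cite{HB} and by Heath-Brown and Pierce \cite{HBP}. We use the classical dictionary with binary cubic forms (see \cite{Bha}), and an identity related to the Burkhardt quartic which turns the count into a lattice problem.

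Sections \ref{S:kummer} and \ref{S:rank} show that the extra Selmer elements rarely come from rational points. The strategy is Smith's \cite{Smi1,Smi2,Smi3}: one arranges twists in boxes, shows that a sum over a cube of twists is governed by a Frobenius element, and gains a factor of 2 at each 2-power level. Extra endomorphisms already change the statistics of 2-Selmer groups \cite{BFM}, so we give a full proof for our surfaces. It uses arithmetic analogues of Milnor invariants (see \cite{Mor}) and the box inequality (see \cite{Gow}). Section \ref{S:sha} deduces the results above, and Section \ref{S:ex} gives examples.

\section{Large 3-torsion in class groups}\label{S:class}
For a negative fundamental discriminant $D$, put $h_3(D)=\#\Cl(\sO_D)[3]$. In this section we show that large values contribute little to the mean of $h_3$.

\begin{prop}\label{UI}
For each $\varepsilon>0$ there is an $R$ such that, for all $N$,
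\[\sum_{-N\le D<0,\ h_3(D)>R}h_3(D)\le\varepsilon N.\]
\end{prop}

It is enough to treat $N/2<-D\le N$ with $N$ large. Put $P=N^{1/4}$.

\subsection{Lattices of order three}
Embed $\sO_D$ in $\CC$ and write $\{\alpha\}=(\alpha-\bar\alpha)/\sqrt D$. For $\alpha\in\sO_D$ this is an integer, and it is divisible by $p$ exactly when $\alpha\in\Z+p\sO_D$.

Let $\sI_D$ be the group of lattices $I\subset\CC$ that are homothetic to a fractional ideal and satisfy $I^3=\sO_D$. It maps onto $\Cl(\sO_D)[3]$ with kernel of order 3. We have $I\bar I=\sO_D$, so $I$ has covolume $\asymp P^2$ and $\{vv'\}$ is a perfect pairing $I\times\bar I\to\Z$. A basis $v,v'$ of $I$ gives an integral cubic form $\{(xv+yv')^3\}$ of discriminant $-27D$, whose middle coefficients are multiples of 3. This form determines $(D,v,v')$ up to $O(1)$ choices, because $\mathrm{Im}(u^3)$ has finitely many real linear automorphisms.

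For primitive $v\in I$, the integral ideal $\fn(v)=v\bar I$ has norm $|v|^2$, is divisible by no rational prime, and has cube $(v^3)$. In particular $D$ and $v$ determine $I$. Let $f(v)$ be the product of the primes dividing both $D$ and $|v|^2$. We use two facts.
\begin{enumerate}
\item[(i)] The integer $f(v)$ divides $v^2v'$ for every $v'\in I$, so it divides $\{v^3\}$ and $\{v^2v'\}$. Conversely, a prime dividing $\{v^3\}$ and $|v|^2$ divides $v^3$, so it ramifies and divides $f(v)$.
\item[(ii)] If $\{v^3\}=0$, then $\fn(v)$ is its own conjugate, so the class of $I$ is trivial.
\end{enumerate}

Fix $M\ge2$. Call $I$ \emph{good} if its class is non-trivial, its non-zero vectors have length at least $P/M$, and $f(v)\le k^{14}$ whenever $k\in\{M,2M,4M,\dots\}$ and $v$ is primitive with $|v|\le kP$.

\begin{lemma}\label{bad}
There are $O(N/M^2)$ pairs $(D,I)$ such that $I$ has non-trivial class and is not good.
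\end{lemma}
\begin{proof}
Suppose $I$ has a reduced basis $v,v'$ with $|v|\asymp P/t$, where $t\ge M$. The bases $v,v'+nv$ with $|n|\le t^2$ give $\gg t^2$ forms, with coefficients $O(Pt^{-3})$, $O(Pt^{-1})$, $O(Pt)$, $O(Pt^3)$. The first coefficient is non-zero by (ii), so there are $O(N)$ such forms in total. Thus there are $O(N/t^2)$ such pairs, and we sum over dyadic $t$.

Now suppose only the last condition fails, for some $k$ and $v$. Complete $v$ to a basis of length $O(kP)$. The form has coefficients $O(k^3P)$, the first is non-zero, and by (i) the first two have a common factor exceeding $k^{14}$. There are $O(N/k^2)$ such forms, and we sum over $k$.
\end{proof}

Call $(I_1,I_2)\in\sI_D^2$ a \emph{good pair} if $I_1$, $I_2$, $I_3=\bar I_1\bar I_2$ and $I_4=\bar I_1I_2$ are all good.

\begin{prop}\label{pairs}
The number of good pairs, summed over $D$, is $O_M(N)$.
\end{prop}

Before proving this, we deduce Proposition \ref{UI} from it.

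\begin{proof}[Proof of Proposition $\ref{UI}$]
Take $R\ge16$. The $D$ for which at least $1/16$ of $\sI_D$ is counted in Lemma \ref{bad} contribute $O(N/M^2)$. For any other $D$ with $h_3(D)>R$, at least $7/8$ of $\sI_D$ is good, so at least half of all pairs are good. By Proposition \ref{pairs}, these $D$ contribute $O_M(N/R)$. Choose $M$ and then $R$.
\end{proof}

\subsection{A ternary cubic form}
Fix a small $\epsilon>0$. Implied constants may now depend on $M$ and $\epsilon$, but exponents $O(1)$ are absolute. For $v_i\in I_i$, $i=1,2,3$, define integers
\[a_i=\{v_i^3\},\qquad z=\{v_1v_2v_3\},\qquad \delta=a_1a_2a_3-z^3,\qquad g=\gcd(a_1,a_2).\]

\begin{lemma}\label{vectors}
For each good pair there are primitive $v_1,v_2,v_3$ such that $3\mid a_1$, the integer $z$ is prime to $Q=3gf(v_1)f(v_2)$, and
\[|v_1|,|v_2|\ll P,\qquad |v_3|\ll LP,\qquad |\delta|\gg P^3L^{-3},\qquad\text{where }L=g^\epsilon.\]
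\end{lemma}
\begin{proof}
Reduced bases of good lattices have lengths $\asymp P$. Modulo 3, $\{v^3\}$ is a linear function of $v$, which gives $v_1$. Then $f(v_1)\ll1$. For a ramified $p$, the condition $p\mid|v|^2$ defines a sublattice of index $p$. We can therefore choose $v_2$ with $f(v_2)$ prime to $f(v_1)$, and again $f(v_2)\ll1$.

Each prime $p\mid Q$ divides $a_1$ or $a_2$. If it divided $\fn(v_1)\fn(v_2)$, it would divide both norms, and then both $f(v_i)$ by (i). Hence $z$, as a linear form in $v_3$, is non-zero modulo each $p\mid Q$. Let $u,u'$ be a reduced basis of $I_3$. By inclusion-exclusion, there are four integers $|n|\ll Q^\epsilon$ for which $v_3=u+nu'$ makes $z$ prime to $Q$.

As a real cubic form in $v_3\in\CC$, the quantity $\delta$ has Laplacian $-6|\nabla z|^2z$, and $|\nabla z|\asymp1$. So, as a cubic polynomial in $n$, it has a coefficient $\gg P^3$. By Lagrange interpolation, one of our four values gives $|\delta|\gg P^3L^{-3}$.
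\end{proof}

Fix such a choice for each good pair. Define $\iota\colon I_4\to\Z^3$ and a cubic form $\Gamma$ by
\[\iota(u)=\bigl(\{uv_2\bar v_3\},\{uv_3\bar v_1\},\{uv_1\bar v_2\}\bigr),\qquad \Gamma=a_1z_1^3+a_2z_2^3+a_3z_3^3-3zz_1z_2z_3.\]

\begin{lemma}\label{identity}
For all $u\in\CC$ we have $\Gamma(\iota(u))=-\delta\{u^3\}$.
\end{lemma}
\begin{proof}
Multiply both sides by $D^2$, and put $\gamma=v_1v_2v_3$. With sums over cyclic permutations, the coefficient of $u^3$ on the left is
\[\sum(v_1^3-\bar v_1^3)v_2^3\bar v_3^3-3(\gamma-\bar\gamma)\gamma\bar\gamma=(\gamma-\bar\gamma)^3-\prod(v_i^3-\bar v_i^3),\]
as required. The coefficient of $u^2\bar u$ receives $-3(\gamma-\bar\gamma)\sum v_1^2v_2\bar v_2\bar v_3^2$ from the three cubes, and the negative of this from the last term. The other two coefficients follow by conjugation.
\end{proof}

\begin{rmk}
With $a_4=-\{u^3\}$ and $z_4=z$, the identity reads $\sum a_iz_i^3=3\prod z_i+\prod a_i$. So the numbers $-a_iz_i^3/\prod_j a_j$ give a point on the quotient $(1+\sigma_1)^3+27\sigma_4=0$ of the Burkhardt quartic that appears in \cite[\S2]{BFS}.
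\end{rmk}

Define a multiplicative function $\rho$, depending on $a_1$ and $a_2$, as follows. If $p\mid a_1a_2$, put $\rho(p^k)=1$. If $p\nmid2a_1a_2$, let $\rho(p)$ be the number of roots of $a_1x^3=a_2$ in $\FF_p$. In all other cases put $\rho(p^k)=(k+1)^3$.

\begin{lemma}\label{lattices}
The group $\iota(I_4)$ lies in one of at most $3^{\omega(\gcd(z,a_1a_2))}\rho(|\delta|)$ lattices $\Lambda\subset\Z^3$, which depend only on $(a_1,a_2,a_3,z)$. Each has index at least $|\delta|$, and $\Gamma/\delta$ has integer coefficients on each.
\end{lemma}
\begin{proof}
We construct $\Lambda\otimes\Z_p$ for each $p^k\,\|\,\delta$ with $k\ge1$. Note that $p\ne3$.

Suppose first that $p\nmid z$, so the $a_i$ are units. Let $z_0\equiv z\pmod{p^k}$ be a cube root of $a_1a_2a_3$ in $\Z_p$. In the \'etale algebra $W=\Z_p[\xi]/(\xi^3-a_2/a_1)$ we have
\[\Gamma\equiv a_1\,\mathrm{Nm}\bigl(z_1+z_2\xi+z_3z_0a_1^{-1}\xi^{-1}\bigr)\pmod{p^k}.\]
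This identifies $\Z_p^3$ with $W$. The norm form vanishes modulo $p^k$ on $\iota(I_4)$, coefficient by coefficient. By Gauss's lemma, the ideal generated by $\iota(I_4)$ and $p^k$ has norm divisible by $p^k$. We take this ideal, for which there are at most $(k+1)^3$ choices.

If moreover $k=1$ and $p>3$, we do better. The discriminant $-27D\delta^4$ of $\Gamma\circ\iota$ is not divisible by $p^6$, so $\iota(I_4)$ is saturated at $p$. Its reduction is the kernel of one of the $\rho(p)$ linear factors of $\Gamma$ over $\FF_p$, and we take the preimage of that kernel.

Now suppose $p\mid z$, so that $p\nmid Q$ and $p\mid a_1a_2a_3$. We claim that $p$ divides exactly one $a_i$, and that $\iota(I_4)$ is saturated at $p$. The $2\times2$ minors of $\iota$ are $\pm w_i$, where $w_i=\{\bar v_i^2v_jv_l\}$ and $\{i,j,l\}=\{1,2,3\}$. The element $\gamma=v_1v_2v_3$ lies in $\Z+p\sO_D$, so it is either prime to $p$ or divisible by $p$.

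In the first case, the $v_i^3$ have trivial product in $(\sO_D/p)^\times/\FF_p^\times$. If $p$ divided two of the $a_i$, it would divide all three, and hence $Q$. For an $i$ with $p\nmid a_i$, the integer $|v_i|^2w_i=\{\bar v_i^3\gamma\}$ is prime to $p$.

In the second case, $p$ divides two of the norms $|v_i|^2$. It is unramified since $p\nmid Q$. So $p=\fp\bar\fp$, with $\fp\mid\fn(v_i)$ and $\bar\fp\mid\fn(v_j)$ for some $i\ne j$. By (i) we get $p\nmid a_ia_j$, so $p\mid a_l$ and $p\nmid|v_l|^2$. Then $\bar v_i^2v_jv_l$ is divisible by $\bar\fp$ but not by $\fp$, so $p\nmid w_i$. This proves the claim.

Thus $\iota(I_4)\otimes\Z_p$ is the kernel of a primitive linear form $\ell$ that divides $\Gamma$ modulo $p^k$. We take the lattice $\ell\equiv0\pmod{p^k}$. Since $\Gamma$ is squarefree modulo $p$, Hensel's lemma shows that $\ell\bmod p$ determines this lattice. There are at most 3 choices, and at most $\rho(p^k)$ if $p\nmid a_1a_2$.
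\end{proof}

\subsection{Counting good pairs}
\begin{proof}[Proof of Proposition $\ref{pairs}$]
We first show that $(a_1,a_2,a_3,z,\Lambda)$ arises from $\ll L^{O(1)}$ good pairs. We have $a_1,a_2\ll P$, $z\ll LP$, $a_3\ll L^3P$ and $|\iota(u)|\ll L|u|$. Polarize Lemma \ref{identity} and evaluate at $(u,u',u')$, where $|u'|=1$ and $uu'^2$ is purely imaginary. This gives $|\iota(u)|\gg L^{-8}|u|$. So $\iota(I_4)$ has minimum $\gg PL^{-8}$ and area $\ll P^2L^2$.

If $\iota(I_4)$ has index $j$ in its saturation in $\Lambda$, then $j^6\mid27D$, because $\Gamma/\delta$ is integral on $\Lambda$. Hence $j=1$. The remaining points of $\Lambda$ have distance $\gg|\delta|/(P^2L^2)\gg PL^{-5}$ from the plane of $\iota(I_4)$. Therefore $\Lambda$ has $\ll L^{O(1)}$ vectors of length $O(LP)$, and there are $\ll L^{O(1)}$ possibilities for the image of a reduced basis of $I_4$.

By Lemma \ref{identity}, this image determines the cubic form of the basis, and so $D$ and the basis up to $O(1)$ choices. It then determines $v_2\bar v_3$, $v_3\bar v_1$ and $v_1\bar v_2$, and hence each $|v_i|$. Together with $a_i$, this leaves $O(1)$ choices for $v_i$, and so for $I_i$.

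It remains to sum $L^{O(1)}3^{\omega(\gcd(z,a_1a_2))}\rho(|\delta|)$ over non-zero $a_1,a_2,a_3,z$. Shiu's theorem \cite{Shiu} gives
\[\sum_{\substack{x-y<n\le x\\ n\equiv l\bmod q}}\rho(n)\ll\frac{y}{q\log x}\prod_{p\mid q}\Bigl(1+\frac1p\Bigr)\exp\Bigl(\sum_{p\le x}\frac{\rho(p)}p\Bigr)\]
for $\gcd(l,q)=1$, $q<y^{3/4}$ and $x^{1/5}<y\le x$, uniformly in $a_1,a_2$. Put $h=\gcd(a_1a_2,z^3)$. Then $\rho(|\delta|)=\rho(|\delta|/h)$. As $a_3$ varies, $|\delta|/h$ stays in two reduced classes modulo $q=|a_1a_2|/h$, and we may take $y\asymp qL^3P$ and $x\ll P^4$. Write
\[\vartheta=\prod_{p\mid a_1a_2}\Bigl(1+\frac1p\Bigr),\qquad \Sigma(t)=\sum_{t<p\le P^{1/4}}\frac{\rho(p)-1}p.\]
The sum of $\rho(|\delta|)$ over $a_3$ is then $\ll L^3P\vartheta\exp\Sigma(2)$, and the sum of $3^{\omega(\gcd(z,a_1a_2))}$ over $z$ is $\ll LP\vartheta^2$. The total is
\[\ll P^2\sum_{0<|a_1|,|a_2|\ll P}g^{O(\epsilon)}\,\vartheta^3\exp\Sigma(2).\]

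By H\"older's inequality, it suffices that each of the three factors has bounded third moment. For the first two this is standard once $\epsilon$ is small. For odd $p$, the function $\rho(p)-1$ of $(a_1,a_2)$ is bounded, is periodic modulo $p$, and has mean zero. Hence $\Sigma(t)$ has mean square $\ll1/t$ for $2\le t\le P^{1/4}$. It follows that $\exp\Sigma(2)\ll(\log t)^2$ outside a proportion $O(1/t)$ of the pairs. Since $\exp\Sigma(2)\ll(\log P)^2$ always, all its moments are bounded.
\end{proof}

\section{Ramification of Kummer cocycles}\label{S:kummer}
In this section and the next, $Y/\Q$ is an abelian surface with real multiplication by $\Z[\sqrt3]$. This includes a $\Z[\sqrt3]$-linear polarization, as in \cite{Shn}. \emph{Rank} will mean rank over $\Z[\sqrt3]$. We show here that two independent points on a typical twist give cocycles whose ramification is non-degenerate.

Put $\sO=\Z_2[\sqrt3]$ and $\lambda=1+\sqrt3$, so that $\lambda^2\sO=2\sO$ and $\sO/\lambda=\FF_2$. The rational 2-adic Tate module $V$ is a plane over $\Q_2(\sqrt3)$. It is absolutely irreducible, with cyclotomic determinant \cite[\S3]{Rib}. Up to scaling it has finitely many Galois-stable lattices $T$. For each, fix a perfect alternating pairing $\langle\,,\rangle\colon T\times T\to\sO(1)$, and put $\bar T=T/\lambda T$. For $M=(t,t')\in V^2$, put $\det M=\langle t,t'\rangle$. Let $\beta(M,M')=\det(M+M')-\det M-\det M'$.

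Let $S$ consist of $2$, $3$, $\infty$ and the bad primes of $Y$. Let $K$ be the compositum of the finitely many fields of degree at most $2^{12}$ that are unramified outside $S$. An action of $G_\Q$ on at most $2^{12}$ points, such as $T/8T$, is trivial on $G_K$ if it is unramified outside $S$.

Write $\chi_d\colon G_\Q\to\FF_2$ for the additive character of $\Q(\sqrt d)$, and $V_d$, $T_d$ for the twists. A \emph{Kummer cocycle} is a cocycle $G_\Q\to V_d$ whose class lies in $Y_d(\Q)\otimes\Q_2$. It vanishes on inertia at all $p\nmid d$ outside $S$.

\subsection{Typical twists}
Put $\nu=\log\log N$ and $P_0=\exp\exp\sqrt\nu$. \emph{Almost all} will mean all but $o(N)$ squarefree $|d|\le N$. A quantity is \emph{negligible} if it is $O(\exp(-\nu^k))$ for every $k$. By the Tur\'an-Kubilius inequality and a union bound, almost all $d$ have the following properties.
\begin{enumerate}
\item[(T1)] For $0\le t\le\nu$, the number of $p\mid d$ with $\log\log p\le t$ is within $\nu^{3/4}$ of $t$.
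\item[(T2)] Each conjugacy class of $\Gal(K/\Q)$ is the Frobenius class of $\gg\nu$ primes $p\mid d$.
\item[(T3)] There are no prime factors $p,p'$ of $d$ with $P_0<p<p'<2p$.
\end{enumerate}

Cut $(P_0,\infty)$ into intervals at the points $P_0(1+1/\nu)^j$. Let $X_1<\dots<X_s$ be the sets of primes in $s$ of these intervals, and let $d_0$ be squarefree with no prime factor above $P_0$. For $x\in X=\prod X_i$, put $d(x)=d_0x_1\cdots x_s$. We call $(d_0,X)$ a \emph{box} if some $d(x)$ has $|d(x)|\le N$ and satisfies (T1)--(T3). The boxes are disjoint, contain almost all $d$, and have total size $O(N)$. In a box we have $s\sim\nu$, $\omega(d_0)=o(\nu)$, and $\log\log p=i+o(\nu)$ for $p\in X_i$. Also $1/\#X_i$ is negligible.

\begin{lemma}\label{G1}
There is an $\eta>0$ such that almost all $d$ have the following property. Let $\theta$ be a quadratic character of $G_K$, and let $e$ be the product of the primes outside $S$ above which it ramifies. Suppose that $1<e\mid d$, and that $\theta$ is locally trivial above each $p\mid d/e$ that splits completely in $K$. Then $\omega(e)\ge\eta\nu$.
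\end{lemma}
\begin{proof}
Put $n=[K:\Q]$. Each $e$ comes from $O(2^{n\omega(e)})$ characters, whose conductors have norm $O(e^n)$. Call $e$ exceptional if one of their $L$-functions has a zero of real part at least $1-(\log N)^{-1/5}$ and height at most $(\log N)^3$.

The log-free density estimate (\cite{BTZ}, in degree one) says that the Hecke characters of $K$ with conductor of norm at most $q$ have in total $O((qt)^{c(1-\sigma)})$ zeros of real part at least $\sigma$ and height at most $t$, for a constant $c$. So there are $O(y^{1/2})$ exceptional $e\le y$. No fixed $e$ is exceptional for large $N$, by the classical zero-free region. Hence $\sum1/e=o(1)$ over exceptional $e$, and we may discard their multiples.

Put $y_1=\exp((\log N)^{1/4})$ and $y_2=\exp((\log N)^{1/2})$. For non-exceptional $e\le N$, the explicit formula gives $\sum_{\mathrm N\fp\le y}\theta(\fp)\log\mathrm N\fp\ll y/\log N$ for $y_1\le y\le y_2$. Thus the completely split $p\in[y_1,y_2]$ with $\theta(\fp)=-1$ for some $\fp\mid p$ have $\sum1/p\ge\nu/8n-O(1)$. None of them divides $d/e$.

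If $\omega(e)<\eta\nu$ with $\eta$ small, then $|d|/e>y_2$ by (T1). An upper bound sieve leaves $O(Ne^{-1}(\log N)^{-1/8n})$ values of $d$ for each $\theta$. Finally,
\[\sum_{e\le N,\ \omega(e)<\eta\nu}\frac{2^{n\omega(e)}}e\le\eta^{-\eta\nu}\prod_{p\le N}\Bigl(1+\frac{2^n\eta}p\Bigr)\ll(\log N)^{1/16n}\]
for small $\eta$, the sum being over squarefree $e$.
\end{proof}

For a positive divisor $e$ of $d$ and a prime $p\mid d$ outside $S$, define $R_p(e)\in\FF_2^2$ to be $(0,\chi_e(\Fr_p))$ if $p\nmid e$, and $(1,\chi_{d/e}(\Fr_p))$ if $p\mid e$.

\begin{lemma}\label{G2}
Almost all $d$ have no divisor $e$ with these three properties. Both $e$ and $d/e$ have a prime factor above $P_0$. For each Frobenius class in $\Gal(K/\Q)$, the corresponding points $R_p(e)$ lie on an affine line. For the class of complex conjugation, they are all equal.
\end{lemma}
\begin{proof}
Work in a box. Fix the lines, the point and $\gcd(e,d_0)$, in one of $2^{o(\nu)}$ ways. Divide $X$ into $\exp(O(\nu))$ product sets $X'$ according to the Frobenius classes of the $x_i$. By (T2), we may assume that $k\gg\nu$ of these classes are that of complex conjugation.

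Each index $i$ either prescribes the first coordinate $\epsilon_i$ of $R_{x_i}(e)$, or prescribes the second in terms of $\epsilon_i$. The $k$ special indices do both. Let $H_0$ be the set of indices where the second coordinate is prescribed. Then $2^{\#H_0-k}$ vectors $(\epsilon_i)$ are possible, and we need only the non-constant ones.

Fix such a vector, and expand the conditions in products of Legendre symbols indexed by $H\subset H_0$. Unless $H$ is empty or all of $\{1,\dots,s\}$, there are $i\in H$ and $j\notin H$ with $\epsilon_i\ne\epsilon_j$. Then $(x_j/x_i)$ is the only factor that involves both $x_i$ and $x_j$. Bilinear sums of Jacobi symbols, with bounded coefficients on odd squarefree integers up to $y$ and $y'$, are $O(yy'\min(y,y')^{-1/3})$ \cite[Lem.~15]{FK}. So these $H$ contribute a negligible fraction of $\#X$. The other $H$ contribute at most $2^{1-k}\#X'$ after summing over $(\epsilon_i)$, which suffices.
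\end{proof}

\subsection{Fixed points of inertia}
In the next proposition, $\fP$ runs over the primes of $\bar\Q$ above the primes $p\mid d$ outside $S$.

\begin{prop}\label{nondeg}
For almost all $d$, the following holds if $Y_d(\Q)$ has rank at least $2$. There are a stable lattice $T$, Kummer cocycles $C,C'$ with values in $\lambda T_d$, and points $M_\fP\in T^2$ such that:
\begin{enumerate}
\item $(C,C')(\sigma)=(1-\sigma)M_\fP$ on the decomposition group of $\fP$;
\item the reductions in $\bar T^2$ satisfy $\bar M_{\sigma\fP}=\sigma\bar M_\fP$ for all $\sigma\in G_\Q$;
\item there are $m_1,\dots,m_4\in\bar T^2$ with $\beta(m_1+m_2,m_3+m_4)=1$, each of which occurs as $\bar M_\fP$ above at least $\eta\nu/16$ primes $p$.
\end{enumerate}
\end{prop}
\begin{proof}
Take Kummer cocycles $C,C'$ with independent classes. Let $G_\Q$ act affinely on $V_d^2$ by $\sigma*M=\sigma M+(C,C')(\sigma)$. Moving the origin changes $C,C'$ by coboundaries. Inertia at $\fP$ acts on $V_d$ by a non-trivial sign, so it has a unique affine fixed point $M_\fP$. This point is fixed by the decomposition group, and $M_{\sigma\fP}=\sigma*M_\fP$.

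\emph{The lattice.} Put the origin at one of the $M_\fP$, and let $\sL$ be their $\sO$-span. It is bounded, is stable under both actions, and contains all values of $(C,C')$. It has rank 4, since otherwise absolute irreducibility would give a linear relation between $C$ and $C'$.

The quadratic space $(V^2,\det)$ is the space of $2\times2$ matrices. Its maximal lattices of a given norm are all isometric \cite[91:2]{OM}, so they have the form $g\mathrm M_2(\sO)g'$. Enlarge $\sL$ to such a lattice of the same norm. After replacing $C,C'$ by linear combinations, we obtain a lattice $T$ such that $\sL\subset T^2$ and some element of $\sL$ is a basis of $T$. In particular $T$ is stable. Let $\bar\sL$ be the image of $\sL$ in $\bar T^2$.

The affine action on $\bar T$ given by $C$ is unramified outside $S$. By (T2), every element of its image is a Frobenius at some $\fP$, and so has a fixed point. A subgroup of $S_4$ in which every element has a fixed point has a common fixed point. The same holds for $C'$. After moving the origin within $T^2$, both cocycles therefore take values in $\lambda T$. This gives (1) and (2).

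\emph{Popular values.} Call $m\in\bar T^2$ popular if it occurs above at least $\eta\nu/16$ primes. We claim that the differences of popular values span $\bar\sL$. If not, some affine function $\ell+\epsilon\colon\bar T^2\to\FF_2$ vanishes on all popular values but not on all $\bar M_\fP$. The affine action on $T^2/2T^2$ is trivial on $G_K$, so
\[\theta=\ell\bigl(\tfrac12(C,C')\bigr)+\epsilon\chi_d\]
is an additive character of $G_K$. It equals $(\ell(\bar M_\fP)+\epsilon)\chi_d$ on inertia at $\fP$, and on the whole decomposition group if $p$ splits completely in $K$. It ramifies above at least one, and fewer than $\eta\nu$, primes outside $S$. This contradicts Lemma \ref{G1}.

\emph{Non-degeneracy.} It remains to exclude that $\beta$ vanishes on $\bar\sL$. In that case $\mu=\det\bmod\lambda$ is a non-zero invariant homomorphism $\sL\to\FF_2$. Let $\sL_1$ be its kernel, and let $\sA$ be the coset of $\sL$ containing the $M_\fP$. The action on the two points of $\sA/\sL_1$ is trivial, again by (T2). So the primes $p$ fall into two classes according to the coset of $M_\fP$. Let $e$ be the product of one class. Each coset contains a point with popular reduction, so each class contains a prime above $P_0$.

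On the $2^9$ points of $\sA/2\sL_1$, inertia at $\fP$ acts through the involution $M\mapsto2M_\fP-M$. This depends only on the class of $p$. We get two involutions $\kappa_0$ (for $p\nmid e$) and $\kappa_1$ (for $p\mid e$), both commuting with $G_\Q$. Twisting the action by $\kappa_0^{\chi_{d/e}}\kappa_1^{\chi_e}$ makes it unramified outside $S$. Hence any $\sigma\in G_K$ fixing $\sqrt d$ acts as a translation by $2U_0$, where $U_0\in\sL$ and $\mu(U_0)=\chi_e(\sigma)$.

Take Frobenius elements $F,F'$ at $\fP,\fP'$ that agree on $K$, and adjust them by inertia so that they fix $\sqrt d$. Put $U'=M_{\fP'}-M_\fP$ and $U=\frac12(1-F)U'$. Since $F$ fixes $M_\fP$ and $F'$ fixes $M_{\fP'}$, the last paragraph shows that
\[U\in\sL,\qquad (\mu(U'),\mu(U))=R_p(e)+R_{p'}(e).\]
On the other hand,
\[\det U=\det\bigl(\tfrac{1-F}2\bigr)\det U',\qquad \beta(U,U')=\tr\bigl(\tfrac{1-F}2\bigr)\det U'.\]
For fixed $\fP$, the first identity confines $(\mu(U'),\mu(U))$ to a line. This is the line $\mu(U')=0$ if $\det\frac{1-F}2\notin\sO$. If $F$ agrees with a complex conjugation on $K$, then $\frac{1-F}2$ has determinant $0$ and trace $1$ modulo $\lambda$. The two identities then give $\mu(U)=\mu(U')=0$. This contradicts Lemma \ref{G2}.
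\end{proof}

\section{Twists of rank at least two}\label{S:rank}
We keep the notation of Section \ref{S:kummer}. Our goal is the following bound.

\begin{prop}\label{rank}
For almost all $d$, the group $Y_d(\Q)$ has rank at most $1$ over $\Z[\sqrt3]$.
\end{prop}

Fix a small $\epsilon>0$ and a large integer $n_1$, and let $N\to\infty$. We work in one box, and put $\Pi=\bigcup X_i$ and $S_1=S\cup\{p\mid d_0\}$.

\subsection{Frobenius elements}
\begin{lemma}\label{cheb}
Fix $k$. One can choose a prime of $\bar\Q$ above each $p\in\Pi$, with Frobenius element $\Fr_p$, so that the following holds for all $\epsilon s\le b\le s$. Let $F/\Q$ be Galois of degree at most $k$, ramified only at $S$ and at most $k$ primes of $\bigcup_{i\le b-\epsilon s}X_i$. Let $\Psi\colon\Gal(F/\Q)\to\{\pm1\}$ change sign under left multiplication by some commutator. Then the mean of $\Psi(\Fr_p)$ over $p\in X_b$ is negligible.
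\end{lemma}
\begin{proof}
Choose the primes independently and uniformly at random. The expectation of $\Psi(\Fr_p)$ is a class function orthogonal to all one-dimensional characters. By \cite[Thm.~1.1]{TZ}, when $\log y/\log|D_F|$ is large, the number of primes up to $y$ in a Frobenius class $\mathcal C$ is
\[\frac{\#\mathcal C}{[F:\Q]}\bigl(\mathrm{Li}(y)-\theta_1(\mathcal C)\mathrm{Li}(y^{\beta_1})\bigr)\Bigl(1+O\bigl(e^{-c\log y/\log|D_F|}+e^{-c\sqrt{\log y}}\bigr)\Bigr),\]
with $c>0$ depending on $k$. Here $\beta_1$ is the possible exceptional zero. It comes from a quadratic subfield \cite[Thm.~3]{Sta}, so $\theta_1$ is zero or a one-dimensional character. On $X_b$ we have $\log y/\log|D_F|\ge\exp(\epsilon\nu/2)$, so the expectation of our mean is negligible.

The variance of the mean is at most $1/\#X_b$, and there are $(\#X_b)^{o(1)}$ pairs $(F,\Psi)$. Chebyshev's inequality and a union bound finish the proof.
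\end{proof}

Make this choice with $k$ large in terms of $n_1$ and $K$. Let $\sG$ be the Galois group over $\Q$ of the maximal pro-2 extension of $K$ unramified outside $S_1\cup\Pi$. For $p\in\Pi$, let $\tau_p\in\sG$ generate inertia at the chosen prime.

The quotient of $\sG$ unramified outside $S$ is finitely generated. Take lifts of its generators, together with an inertia generator for each $p\in S_1\setminus S$, and call these $O(\nu)$ elements $\sigma_j$. By Burnside's basis theorem over $K$, the $\sigma_j$ and the $\tau_p$ generate $\sG$. Multiplying by suitable $\tau_p$, we arrange that $\chi_p(\sigma_j)=0$ for all $p\in\Pi$.

Write $\sG=\sF/\sN$, with $\sF$ the free profinite group on these generators. Lift each $\Fr_p$ to $\sF$. Also lift generators of a decomposition group at each $w\in S_1$. We call these last $O(\nu)$ lifts the \emph{fixed elements}.

\subsection{A universal cocycle}
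Fix a stable lattice $T$. A \emph{parameter} $v$ consists of elements $u_j\in\lambda T$, one for each $\sigma_j$, and elements $t_1,\dots,t_s\in T$. Let $\sF$ act on
\[T_{d_0}\otimes\sO[\epsilon_p\colon p\in\Pi]/(\epsilon_p^2-2\epsilon_p),\]
with $\sigma_j$ acting on the first factor and $\tau_p$ acting by $1-\epsilon_p$. Let $C_v$ be the cocycle with $C_v(\sigma_j)=u_j$ and $C_v(\tau_p)=\epsilon_pt_i$ for $p\in X_i$. For $Q\subset\Pi$, let $C_v^Q\colon\sF\to T$ be its coefficient of $\prod_{p\in Q}\epsilon_p$.

Given $x\in X$, set $\epsilon_p=2$ for the primes of $x$ and $\epsilon_p=0$ for the others. Writing $x_H=\{x_i\colon i\in H\}$, we obtain a cocycle
\begin{equation}\label{expand}
C_{x,v}=\sum_{H\subset\{1,\dots,s\}}2^{\#H}C_v^{x_H}\colon\sF\longrightarrow\lambda T_{d(x)}.
\end{equation}
We say $v$ is \emph{Kummer at $x$} if $C_{x,v}$ factors through $\sG$ and is a Kummer cocycle. The cocycles of Proposition \ref{nondeg} have this form, with $(t_i,t_i')=M_\fP$ at the chosen prime above $x_i$.

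Fix distinct indices $i_1,i_2,i_3,b$ with $n_1<i_j\le b-\epsilon s$, and fix $\alpha_1,\alpha_2,\alpha_3\in\Gal(K/\Q)$. For $4\le n\le n_1$, put $I=I_n=\{i_1,i_2,i_3,b\}\cup\{1,\dots,n-4\}$. Writing $\bar M_i=(\bar t_i,\bar t_i')$, define $\FF_2$-valued bilinear forms on parameters by
\begin{align*}
\sE(v,v')&=\beta(\alpha_1\bar M_{i_1}+\alpha_2\bar M_{i_2},\ \alpha_3\bar M_{i_3}+\bar M_b),\\
G_{n,x}(v,v')&=\sum_{i\in I}\bigl\langle C_v^{x_{I\setminus\{i\}}}(\Fr_{x_i}),\,t_i'\bigr\rangle\bmod\lambda.
\end{align*}
Both depend only on the $\bar t_i$ and $\bar t_i'$ with $i\in I$. The \emph{$n$-color} of $x$ consists of:
\begin{enumerate}
\item[(a)] the module $\sV=\{v\colon C_{x,v}(\sN)\subset2^nT\}$;
\item[(b)] for $\sigma$ a fixed element or one of the $\Fr_{x_i}$: the action of $\sigma$ on $T_{d_0}/2^n$, the values $\chi_{x_j}(\sigma)$, and the maps $v\mapsto C_v^{x_H}(\sigma)\bmod2^n$ for $\#H<n$. We omit the maps with $\sigma=\Fr_{x_i}$ and $H\cup\{i\}=I$.
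\end{enumerate}
For $n>4$, the $n$-color determines $G_{n-1,x}$ and the $(n-1)$-color, whose module is $\{v\colon2v\in\sV\}$.

A \emph{cylinder function} is a product $\prod_{i\in I}f_i$, where $|f_i|\le1$ and $f_i$ does not depend on $x_i$. Fix the coordinates outside $I$. A \emph{cube} is a choice of $p_i,p_i'\in X_i$ for each $i\in I$. For a cylinder function $f$ and a real function $\Phi$, repeated use of Cauchy-Schwarz gives the box inequality
\begin{equation}\label{box}
|\EE\,f\Phi|^{2^n}\le\EE_{\text{cubes}}\prod_{\text{vertices }x}\Phi(x).
\end{equation}

\begin{lemma}\label{colors}
There are $\exp(\nu^{O(1)})$ $n$-colors. The indicator function of each is a linear combination of cylinder functions, with coefficients of total absolute value $\exp(\nu^{O(1)})$.
\end{lemma}
\begin{proof}
Part (b) consists of $\nu^{O(1)}$ functions with $O(1)$ values each, and each omits a coordinate in $I$. For a character $\xi$ of $T/2^nT$ and $\varrho\in\sN$, the function $x\mapsto\xi(C_{x,v}(\varrho))$ is a cylinder function, by \eqref{expand}. Since $C_{x,v}$ is a homomorphism on $\sN$, the indicator of $v\in\sV$ is $\prod_\xi\int_\sN\xi(C_{x,v}(\varrho))\,d\varrho$. So for any module $\sV'$, the indicator of $\sV\supset\sV'$ is a convex combination of cylinder functions. Now apply M\"obius inversion. Modulo $2^n$ there are $\exp(O(\nu^2))$ modules, and $\exp(O(\nu^3))$ chains of them.
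\end{proof}

\begin{lemma}\label{compare}
Suppose $x$ and $y$ have the same $n$-color, $v$ is Kummer at $x$, and $v'$ is Kummer at $y$. Then $G_{n,x}(v,v')=G_{n,y}(v,v')$.
\end{lemma}
\begin{proof}
We have $v\in\sV$, so $C=C_{y,v}\bmod2^n$ is a cocycle on $\sG$. Since $C'=C_{y,v'}$ takes values in $\lambda T$, the product $C\cup C'$ is defined in $H^2(\Q,(\sO/2^n\lambda)(1))$. Its local invariants sum to zero.

At $w\in S_1$, part (b) shows that $d(x)/d(y)$ is a square in $\Q_w$, and that $C$ agrees locally with the reduction of $C_{x,v}$. Local Kummer images are isotropic and $H^2(\Q_w,\sO(1))$ is torsion-free, so the invariant vanishes. It also vanishes at the unramified primes.

At $p=y_i$, the cocycle $C'$ is locally $\sigma\mapsto(1-\sigma)t_i'$. So up to sign, $C\cup C'$ is the product of $t_i'$ with the obstruction to lifting $C$ modulo $2^n\lambda$. The tame Galois group has the single relation $\varrho_p=\Fr_p\tau_p\Fr_p^{-1}\tau_p^{-p}$, so the invariant is $\langle C_{y,v}(\varrho_p),t_i'\rangle\in2^n\sO/2^n\lambda$. Since $C_{x,v}(\varrho_{x_i})=0$, we obtain
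\[\sum_{i=1}^s\bigl\langle C_{y,v}(\varrho_{y_i})-C_{x,v}(\varrho_{x_i}),\,t_i'\bigr\rangle\equiv0\pmod{2^n\lambda}.\]

In the affine action given by $C_{x,v}$, the element $\tau_{x_i}$ is the reflection in $t_i$. Hence
\[C_{x,v}(\varrho_{x_i})=2\bigl(C_{x,v}(\Fr_{x_i})+\Fr_{x_i}t_i-t_i\bigr),\]
and likewise for $y$. Insert \eqref{expand}. Modulo $2^{n+1}$, all terms cancel except those omitted from (b). These give $2^n(G_{n,y}-G_{n,x})(v,v')$ modulo $2^n\lambda$.
\end{proof}

\subsection{Equidistribution}
\begin{lemma}\label{equi}
Fix an $n$-color, with module $\sV$, and a bilinear form $G$ on $\sV$. Among the $x$ of this color, the numbers with $G_{n,x}|_\sV=G$ and with $G_{n,x}|_\sV=G+\sE$ differ by a negligible fraction of $\#X$.
\end{lemma}
\begin{proof}
Let $f$ be the indicator function of the color. The forms in question factor through the image of $\sV$ in $\bar T^I$. A linear functional on them is therefore a sum of evaluations at no more than $2n$ pairs. Replacing $T$ by a direct sum of copies, with the sum of the pairings, we may treat this as a single pair $v,v'\in\sV$. By Fourier inversion, it is enough to show that $\EE\,f(x)(-1)^{G_{n,x}(v,v')}$ is negligible when $\sE(v,v')=1$.

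Fix the coordinates outside $I$. By \eqref{box}, we must bound
\begin{equation}\label{cubesum}
\EE_{\text{cubes}}\prod_{\text{vertices }x}f(x)(-1)^{G_{n,x}(v,v')}.
\end{equation}
Cubes with some $p_i=p_i'$ are negligible. Consider any other cube whose vertices all have our color.

\emph{Step 1: cocycles attached to the cube.} Reduce $C_v$ modulo $\lambda$. Send $\epsilon_{p_i}$ and $\epsilon_{p_i'}$ to a variable $e_i$ with $e_i^2=0$, and the other $\epsilon_p$ to zero. We get a cocycle $\bar C=\sum_{H\subset I}\bar C^He_H$, where $e_H=\prod_{i\in H}e_i$. The action is that on $\bar T$ twisted by $\prod(1+e_i)^{\chi^i}$, where $\chi^i=\chi_{p_ip_i'}$. Here $\bar C^\emptyset=0$, and $\bar C^H$ is the sum modulo $\lambda$ of the $2^{\#H}$ functions $C_v^{x_H}$ that come from vertices.

Take the alternating sum of \eqref{expand} over a face with directions $H$. Since $v\in\sV$, this shows that $\bar C^H(\sN)=0$ for $H\ne I$. So $\bar C\bmod e_I$ is a cocycle on $\sG$. Part (b) of the color gives two more facts.
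\begin{itemize}
\item At $w\in S_1$, both $\bar C\bmod e_I$ and the $\chi^i$ vanish on the decomposition group.
\item For $p\in\{p_i,p_i'\}$, we have $\chi^j(\Fr_p)=0$ if $j\ne i$, and $\bar C^H(\Fr_p)=0$ if $H\subsetneq I\setminus\{i\}$.
\end{itemize}

Put $I'=I\setminus\{b\}$ and $W=\bar T\otimes\FF_2[e_i\colon i\in I']$, and let $W^+=\sum e_iW$. Write $\bar C=C_0+e_bC_1$. Then $C_0$ is a cocycle $\sG\to W^+$, which depends only on $y=(p_i,p_i')_{i\in I'}$. Also $C_1$ is a cochain $\sG\to W/e_{I'}W$ with $dC_1=\chi^b\cup C_0$. Define $C_0'$ from $v'$ in the same way. Let $[w,w']$ be the coefficient of $e_{I'}$ in $\langle w,w'\rangle$. This pairing is invariant, and $[e_{I'}W,W^+]=0$.

The 2-cocycle $C_0\cup C_0'$ vanishes locally at $S_1$. It also vanishes locally at $p_i$ and $p_i'$ for $i\in I'$, since there both factors take values in $e_iW$. It is unramified elsewhere. By the Hasse principle for the Brauer group, it equals $d\gamma$ for a cochain $\gamma\colon G_\Q\to\FF_2$. Adding a quadratic character, we make $\gamma$ vanish on inertia outside $S$ and the primes of $y$. We choose $\gamma$ depending only on $y$. Then $C_0$, $C_0'$, $\gamma$ and the action on $W$ define a homomorphism $\Theta_y$ from $\sG$ to a group of bounded order. It is unramified outside $S$ and the primes of $y$.

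\emph{Step 2: reciprocity.} The cochain $\zeta=C_1\cup C_0'+\chi^b\cup\gamma$ is a 2-cocycle with values in $\FF_2$. Its local invariants vanish away from the primes of the cube.

Let $p\in\{p_i,p_i'\}$ with $i\in I'$. Locally at $p$ we have $\chi^b=0$, and only $C_1\bmod e_i$ matters. This is unramified, with value $\bar C^{I\setminus\{i\}}(\Fr_p)e_{I'\setminus\{i\}}$ at $\Fr_p$. Since $C_0'(\tau_p)=e_i\bar t_i'$, the invariant is $\langle\bar C^{I\setminus\{i\}}(\Fr_p),\bar t_i'\rangle$.

Let $q\in\{p_b,p_b'\}$. Then $\zeta$ vanishes when its second argument lies in inertia at $q$. So the invariant is $\zeta(\tau_q,\Fr_q)=[\bar t_b,C_0'(\Fr_q)]+\gamma(\Fr_q)$. The invariants sum to zero, and so
\begin{equation}\label{governing}
\sum_{\text{vertices }x}G_{n,x}(v,v')=h_y(\Fr_{p_b})+h_y(\Fr_{p_b'}),\qquad h_y=[C_0,\bar t_b']+[\bar t_b,C_0']+\gamma.
\end{equation}

\emph{Step 3: a commutator.} For $i\in I'$ put $g_i=\tau_{p_i}$, except that $g_{i_j}$ is conjugated by a lift of $\alpha_j$. Each $g_i$ acts on $W$ by $1+e_i$, and $C_0(g_{i_j})\in e_{i_j}(\alpha_j\bar t_{i_j}+W^+)$. Put $u=\alpha_1\bar t_{i_1}+\alpha_2\bar t_{i_2}$, and define $u'$ likewise.

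The commutator of $g_{i_1}$ and $g_{i_2}$ acts trivially on $W$, and its value under $C_0$ lies in $e_{i_1}e_{i_2}(u+W^+)$. A further commutator with $g_i$ multiplies this value by $e_i$. Doing this for $i=1,\dots,n-4$ gives $\sigma'$ with $C_0(\sigma')\in e_{I'\setminus\{i_3\}}(u+W^+)$. Let $\sigma=g_{i_3}\sigma'g_{i_3}^{-1}\sigma'^{-1}$. Then $C_0(\sigma)=e_{I'}u$ and $C_0'(\sigma)=e_{I'}u'$.

Apply the rule $\gamma(gg')=\gamma(g)+\gamma(g')+[C_0(g),gC_0'(g')]$ to both sides of $g_{i_3}\sigma'=\sigma\sigma'g_{i_3}$. This gives
\[\gamma(\sigma)=\langle\alpha_3\bar t_{i_3},u'\rangle+\langle u,\alpha_3\bar t_{i_3}'\rangle.\]
Hence $h_y(\sigma)=\sE(v,v')=1$. Since $[e_{I'}W,W^+]=0$, we get $h_y(\sigma g)=h_y(g)+1$ for all $g\in\sG$.

\emph{Step 4: a second use of the box inequality.} Define $\Phi$ on $\prod_{i\in I'}X_i^2\times X_b$ by $\Phi(y,q)=(-1)^{h_y(\Fr_q)}$ if $y$ comes from some cube as above, and $\Phi(y,q)=0$ otherwise. Fix $p_b'$. By \eqref{governing} and Lemma \ref{colors}, the summand of \eqref{cubesum} is, outside the negligible set of degenerate cubes, $\Phi$ times a combination of cylinder functions on this product of $n$ sets. The coefficients have total size $\exp(\nu^{O(1)})$. By \eqref{box}, it suffices to show that
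\[\EE_{y^0,y^1}\Bigl(\EE_{q\in X_b}\prod_{\omega\in\{0,1\}^{I'}}\Phi(y^\omega,q)\Bigr)^2\]
is negligible, where $y^\omega$ takes its $i$-th pair from $y^{\omega_i}$.

We may assume that the primes in $y^0$ and $y^1$ are all distinct, and that no factor is zero. Take the element $\sigma$ of Step 3 for $y^0$. If $\omega_i=1$, then $\Theta_{y^\omega}$ kills $g_i$, and so it kills $\sigma$. Thus $\Psi=\prod_\omega(-1)^{h_{y^\omega}}$ changes sign under $\sigma$, and Lemma \ref{cheb} applies.
\end{proof}

\begin{proof}[Proof of Proposition $\ref{rank}$]
Prescribe values of $\bar M_{i_1},\bar M_{i_2},\bar M_{i_3},\bar M_b$ for which $\sE=1$. Let $Z$ be the set of $x\in X$ at which there are Kummer parameters $v,v'$ with these values. Suppose $x,y\in Z$ have the same $n$-color. Take $v$ from $x$ and $v'$ from $y$. Both lie in $\sV$, and $\sE(v,v')=1$. By Lemma \ref{compare}, $G_{n,x}\ne G_{n,y}+\sE$ on $\sV$.

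Let $Z_n$ be the set of $x$ that share both the $n$-color and the form $G_{n,x}|_\sV$ with some point of $Z$. By Lemma \ref{equi}, $Z_n$ contains at most half of each color class, up to a negligible fraction of $\#X$. For $n>4$, the set $Z_{n-1}$ is a union of $n$-color classes and contains $Z_n$. There are $\exp(\nu^{O(1)})$ colors, so
\[\#Z\le\#Z_{n_1}\le(2^{3-n_1}+o(1))\#X.\]

As $T$, the four indices, the $\alpha_j$ and the prescribed values vary, we obtain $O(s^4)$ sets $Z$. Let $d(x)$ satisfy the conclusion of Proposition \ref{nondeg}. There are $\gg s^4$ quadruples of indices above which $m_1,\dots,m_4$ occur. If $\epsilon$ is small in terms of $\eta$, then $\gg s^4$ of them have entries greater than $n_1$ and at least $\epsilon s$ apart.

The symmetries of $\beta(m_1+m_2,m_3+m_4)$ let us put the largest index last. Galois invariance of $\beta$ lets us assume that $m_4$ occurs at the chosen prime. So $x$ lies in $\gg s^4$ of the sets $Z$, with a constant independent of $n_1$. Summing over boxes, the $d$ of rank at least 2 have upper density $O(2^{-n_1})$. Let $n_1\to\infty$.
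\end{proof}

\section{Selmer groups and Tate-Shafarevich groups}\label{S:sha}
In this section we prove the results of the introduction. Let $Y/\Q$ be either an abelian surface with real multiplication by $\Z[\sqrt3]$, with $\pi=\sqrt3$, or an elliptic curve, with $\pi=3$. Suppose $\pi=\varphi'\circ\varphi$ for 3-isogenies $\varphi\colon Y\to Y'$ and $\varphi'\colon Y'\to Y$ over $\Q$. Since the order is maximal, $Y$ has a compatible polarization of degree prime to 3 \cite[\S1.2]{Shn}. Let $S$ be as before. We discard the finitely many $d$ for which $Y_d$ or $Y_d'$ has a rational point of order 3.

The Selmer ratio is $c(\varphi_d)=\prod_{p\le\infty}c_p(\varphi_d)$, where $c_p$ is the order of the cokernel divided by the order of the kernel on $\Q_p$-points. We have $c_p(\varphi_d)=1$ for $p\notin S$. By \cite[Thms.~4.1 and 4.3]{Shn},
\begin{equation}\label{duality}
c(\varphi_d)=\frac{\#\Sel(\varphi_d)}{\#\Sel(\varphi_d')},\qquad \dim_{\FF_3}\Sel_\pi(Y_d)\equiv\ord_3c(\varphi_d)\pmod2.
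\end{equation}
There is also an exact sequence $0\to\Sel(\varphi_d)\to\Sel_\pi(Y_d)\to\Sel(\varphi_d')$.

Let $\Q(\sqrt\kappa)$ be the field of definition of the points of $\ker\varphi$. The corresponding field for $\varphi'$ is $\Q(\sqrt{-3\kappa})$. Let $D(d)$ be the discriminant of the imaginary field among $\Q(\sqrt{\kappa d})$ and $\Q(\sqrt{-3\kappa d})$. The map $d\mapsto D(d)$ is two-to-one onto the negative fundamental discriminants, and $|D(d)|\asymp|d|$.

\begin{lemma}\label{selclass}
Both $\#\Sel(\varphi_d)$ and $\#\Sel(\varphi_d')$ are $\asymp h_3(D(d))$.
\end{lemma}
\begin{proof}
At $p\notin S$ the local condition is the unramified subgroup; if $p\mid d$, the local cohomology vanishes. Changing the conditions at $S$ changes the order by a bounded factor. The everywhere unramified classes are the homomorphisms to $\FF_3$ from the class group of $\Q(\sqrt{\kappa d})$, or of $\Q(\sqrt{-3\kappa d})$. Now apply Scholz's reflection theorem.
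\end{proof}

\begin{prop}\label{excess}
Suppose $c(\varphi_{d_1})=3^m$ for some $d_1$, with $m\ge0$. Then $\dim_{\FF_3}\Sel_\pi(Y_d)\ge m+2$ for a set of $d$ of positive lower density.
\end{prop}
\begin{proof}
Let $\Sigma$ be the set of $d$ in the square class of $d_1$ at every place of $S$. By \cite[Thm.~2.1]{BKLS1}, the mean of $\#\Sel(\varphi_d)$ over $\Sigma$ is $1+3^m$. By Proposition \ref{UI} and Lemma \ref{selclass}, there is an $R$ such that the terms exceeding $R$ contribute at most $1/2$ to this mean. So $\#\Sel(\varphi_d)>3^m$ on a subset of $\Sigma$ of relative lower density at least $1/2R$. For these $d$ we have $\dim\Sel_\pi(Y_d)\ge m+1$, and the congruence in \eqref{duality} gives one more.
\end{proof}

\begin{lemma}\label{choose}
Suppose there are $k$ primes $p$ at each of which $c_p(\varphi_d)=3$ for some square class $d$. Then $c(\varphi_{d_1})\ge3^k$ for some $d_1$. This includes the case $k=0$.
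\end{lemma}
\begin{proof}
At every other place of $S$, choose a square class in which $\kappa d$ is not a square. The kernel then has no non-trivial local point, so $c_p(\varphi_d)\ge1$. Weak approximation gives $d_1$.
\end{proof}

\begin{proof}[Proof of Theorems $\ref{main}$ and $\ref{precise}$]
Let $\phi'\colon A\to J$ and $\psi'\colon B\to J$ satisfy $\phi'\phi=\psi'\psi=\sqrt3$. For $p\ne3,\infty$, the local ratio is a ratio of Tamagawa numbers. So $c_p(\phi_d')=c_p(\phi_d)^{-1}$, and likewise for $\psi$.

At a prime counted by $N_\lin$, $N_q$ or $N_t$, the pair $(c_p(\phi_d),c_p(\psi_d))$ is computed in \cite[Table~2]{BFS}. For one unit square class of $d$ it is, respectively,
\begin{equation}\label{table}
(\tfrac13,3),\qquad(3,\tfrac13),\qquad(\tfrac13,\tfrac13),
\end{equation}
and for the other classes it is $(1,1)$. Take $\varphi=\phi'$ for $A$, $\varphi=\psi'$ for $B$, and $\varphi=\psi$ or $\phi$ for $J$. By Lemma \ref{choose} and Proposition \ref{excess}, we have $\dim\Sel_{\sqrt3}(Y_d)\ge m(Y)+2$ on a set of positive lower density. By Proposition \ref{rank}, almost all of these $d$ have $\dim\Sha(Y_d)[\sqrt3]\ge m(Y)+1$.

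Finally, $\dim\Sha(Y_d)[3]$ is even. Indeed, the divisible part of $\Sha(Y_d)[3^\infty]$ is a $\Z_3[\sqrt3]$-module, so it has even corank over $\Z_3$. The finite quotient carries the perfect alternating Cassels-Tate pairing attached to a polarization of degree prime to 3. Thus $\dim\Sha(Y_d)[3]\ge2\lfloor m(Y)/2\rfloor+2$.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{elliptic}$]
Lemma \ref{choose} and Proposition \ref{excess} give $\dim\Sel_3(Y_d)\ge2$ on a set of positive lower density. By Smith \cite[Thm.~1.1]{Smi3}, $100\%$ of the quadratic twists of any elliptic curve over $\Q$ have $2^\infty$-Selmer corank at most 1. They therefore have rank at most 1.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{typical}$]
The locus $abc=0$ consists of three lines, and $q_3q_4=0$ of two conics. The locus $t_3t_4=0$ consists of two pairs of conics conjugate over $\Q(\sqrt{-3})$. Up to $O(p^{-2})$, these cover proportions $3/p$, $2/p$ and $(2+2(\frac{-3}p))/p$ of $\PP^2(\FF_p)$. Two discriminant factors vanish together on a proportion $O(p^{-2})$.

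The discriminant has $O(1)$ prime factors above $H^{1/10}$. Put $\ell=\log\log H$. Tur\'an's variance argument shows that $100\%$ of points have $N_\lin\sim3\ell$, $N_q\sim2\ell$ and $N_t\sim2\ell$. It also shows that $J$ has only $o(\ell)$ other bad primes, since primes $p>3$ dividing only $a-c$ are good for $J$ \cite[\S4]{BFS}. The claim about $J$ now follows from Theorem \ref{precise}.

Fix such a point. As $d$ varies, the integers $\ord_3c_p(\phi_d')$ for $p\in S$ are independent and absolutely bounded. A unit square class at an odd $p$ has density $p/(2p+2)$. By \eqref{table}, $\ord_3c(\phi_d')$ has mean $\frac12(N_\lin-N_q+N_t)+o(\ell)\sim\frac32\ell$, and it has variance $O(\ell)$. Likewise $\ord_3c(\psi_d')$ has mean $\sim\frac12\ell$ and variance $O(\ell)$. By \eqref{duality} and Proposition \ref{rank}, $\dim\Sha(Y_d)[3]\ge\ord_3c(\varphi_d)-1$ for almost all $d$. Chebyshev's inequality completes the proof.
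\end{proof}

\begin{proof}[Proof of Proposition $\ref{equiv}$]
We have $\dim\Sha(Y_d)[3]\le2\dim\Sel_{\sqrt3}(Y_d)$. Together with Lemma \ref{selclass} and Proposition \ref{rank}, this gives
\[\log_3h_3(D(d))-O(1)\le\dim\Sha(Y_d)[3]\le4\log_3h_3(D(d))+O(1)\]
for almost all $d$. The properties of $d\mapsto D(d)$ now give both implications.
\end{proof}

\section{Examples}\label{S:ex}
We return to the two curves studied in \cite[\S7]{BFS}, using the local computations made there.

\begin{example}
For $C_{1,2,-1}\colon y^2=8x^5-3x^4-2x^3-7x^2+4x+20$, Conjecture $(A,3,2)$ is proved in \cite{BFS}. The values $c(\phi_d')=27$ and $c(\psi_d)=9$ both occur. The proof of Theorem \ref{precise} therefore gives Conjectures $(A,3,4)$ and $(J,3,4)$. On the other hand, $c(\psi_d')\le3$ for all $d$, so the Selmer elements forced on $B_d$ could all come from a single rational point. Theorem \ref{main} gives Conjecture $(B,3,2)$ nonetheless.
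\end{example}

\begin{example}
For $(a:b:c)=(1:2^{14}:-1)$ we have $N_\lin=0$, $N_q=8$ and $N_t=5$. Conjecture $(B,3,10)$ is proved in \cite{BFS}. Theorem \ref{precise} gives Conjectures $(B,3,14)$, $(J,3,10)$ and $(A,3,6)$.
\end{example}

\end{document}
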